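# The towers of compact groups that make Iso(𝕌) a Lévy group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pestov proved that the isometry group of the Urysohn space is a Lévy group. We determine, up to passing to a subsequence, exactly which increasing sequences of compact groups can witness this. They include symmetric groups, finite $p$-groups and projective unitary groups. We also find the optimal rate of concentration for finite subgroups, and show that the groups $\mathrm{PGL}_2(\mathbb F_{p^{n!}})$ attain it. The method also shows that the linear isometry group of the Gurarij space is a Lévy group.

## 1. Introduction

Let $\mathbb U_\infty=\mathbb U$ be the Urysohn space and $\mathbb U_1$ the Urysohn space of diameter one. Throughout, $D\in\{1,\infty\}$. The basic identity neighbourhoods in $\mathrm{Iso}(\mathbb U_D)$ are
$$V[Y,\varepsilon]=\{g: d(gy,y)<\varepsilon\text{ for all }y\in Y\},\qquad Y\text{ finite}.$$

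Let $H$ be a compact subgroup of a topological group, with normalized Haar measure $\mu$. For an open or closed set $V$ put
$$\alpha_H(V)=\sup\{1-\mu((V\cap H)A): A\subseteq H\text{ Borel},\ \mu(A)\ge 1/2\}.$$
A sequence $(K_n)$ of compact subgroups is *Lévy* if $\alpha_{K_n}(V)\to0$ for every open $V\ni e$. A *Lévy group* [GM] is a group containing an increasing Lévy sequence with dense union.

A *tower* is a sequence $K_1\le K_2\le\cdots$ of compact metrizable groups with continuous inclusions. We write $\Gamma=\bigcup K_n$.

### Previous results

Pestov [P] proved that $\mathrm{Iso}(\mathbb U)$ is a Lévy group. His tower consists of recursively constructed direct powers $H^m$ of finite groups. His bound on $\alpha$ is
$$2e^{-m\varepsilon^2/8a^2}=2|H^m|^{-\varepsilon^2/(8a^2\log|H|)},$$
where $a$ is the diameter of an invariant set and $|H|\to\infty$ along the tower.

A locally finite group is *omnigenous* if every embedding of a finite subgroup $K$ into a finite group $H$ extends to a surjection onto $H$ from some finite subgroup containing $K$. Etedadialiabadi, Gao, Le Maître and Melleray [EGLM] showed that every countable omnigenous group embeds densely in $\mathrm{Iso}(\mathbb U)$. They also showed that dense subgroups of the automorphism group of the rational Urysohn space are *mixed identity free* (MIF). A group $\Gamma$ is MIF if no nontrivial element of any free product $\Gamma*F_r$ vanishes under all substitutions from $\Gamma$.

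The strongest previous form of Pestov's theorem known to me is due to Dai, Gao and Yañez [DGY]: every countable omnigenous group can witness the Lévy property. They prove this for countable Urysohn spaces, including the rational one, which gives the statement for $\mathbb U$.

### New results

A *word over* a compact group $K$ is an expression $g_0t^{\pm1}g_1\cdots t^{\pm1}g_r$ with $g_i\in K$. It has $r$ *letters*. We topologize the set of words as a disjoint union of copies of the spaces $K^{r+1}$. A word is *nontrivial* if it is nontrivial in $K*\langle t\rangle$. Consider two conditions on a tower.

**(F)** For every $m$ and every compact set $C$ of nontrivial words over $K_m$, there is $\tau\in\Gamma$ with $w(\tau)\ne e$ for all $w\in C$.

**(E)** For all $m,L\in\mathbb N$, $\delta>0$ and every identity neighbourhood $U$ in $K_m$, there are $n\ge m$ and a compact symmetric set $S\subseteq K_n$, containing $e$ and normalized by $K_m$, such that
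$$S^L\cap K_m\subseteq U\quad\text{and}\quad\alpha_{K_n}(S)\le\delta .$$

For towers of finite groups, (F) says exactly that $\Gamma$ is MIF (§5).

**Theorem A.** *For every tower the following are equivalent.*

*(a) There is an injective homomorphism $\pi:\Gamma\to\mathrm{Iso}(\mathbb U_D)$, continuous on each $K_n$ and with dense image, such that a subsequence of $(\pi(K_n))$ is Lévy.*

*(b) Condition (F) holds, and a subsequence of $(K_n)$ is Lévy for some Hausdorff group topology on $\Gamma$ inducing the given topology on each $K_n$.*

*(c) Conditions (F) and (E) hold.*

*Condition (F) alone is equivalent to (a) without the Lévy requirement.*

**Corollary.** *The Lévy property of $\mathrm{Iso}(\mathbb U_D)$ is witnessed by each of the following:*

1. *a subsequence of the symmetric groups $\mathrm{Sym}(2^n)$, with diagonal embeddings;*
2. *a subsequence of the connected simple Lie groups $\mathrm{PU}(2^n)$, with diagonal embeddings;*
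3. *a tower of finite $p$-groups, for any prime $p$.*

**Theorem B.** *Let $p$ be a prime and $G_n=\mathrm{PGL}_2(\mathbb F_{p^{n!}})$. Let $(M_n)$ be a nondecreasing sequence of positive reals with $M_n\to D$ and $M_n=o(n)$. There is a dense embedding of $\mathrm{PGL}_2(\overline{\mathbb F}_p)=\bigcup G_n$ in $\mathrm{Iso}(\mathbb U_D)$, and a point $o$ with $\operatorname{diam}(G_no)=M_n$ for large $n$, such that for every finite $Y$ and $\varepsilon>0$,*
$$\alpha_{G_n}(V[Y,\varepsilon])\le |G_n|^{-\varepsilon/(120M_n)}\quad\text{for all large }n.$$

*This is optimal up to the constant. If $G$ is any finite group of isometries of a metric space, $M=\operatorname{diam}(Go)$ and $0<\varepsilon\le M/2$, then*
$$\alpha_G(V[\{o\},\varepsilon])\ge\tfrac18|G|^{-4\varepsilon/M}.$$

Thus the best rate for dense towers of finite subgroups of $\mathrm{Iso}(\mathbb U_1)$ is $|G_n|^{-\Theta(\varepsilon)}$. In $\mathrm{Iso}(\mathbb U)$ it is $|G_n|^{-o(1)}$, where the $o(1)$ can tend to zero arbitrarily slowly.

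An omnigenous group has every finite group as a section. So neither locally finite $p$-groups nor $\mathrm{PGL}_2(\overline{\mathbb F}_p)$, whose $p$-subgroups are abelian, are covered by [EGLM] or [DGY].

The linear isometry group of the Gurarij space $\mathbb G$ was proved extremely amenable in [BLLM], by Ramsey theory. The approximation property needed for a proof by concentration was left open in [MT2].

**Theorem C.** *If a tower of finite groups satisfies (F) and (E), then $\Gamma$ embeds densely in the linear isometry group of the real Gurarij space, with the strong operator topology, so that a subsequence of the tower is Lévy. In particular, that isometry group is a Lévy group.*

Path metrics on free products are used in [P]. Generic invariant metrics on abelian groups are studied in [CV, MT1, Do], and generic integer-valued length functions on MIF groups in [JOO]. Our main point is that a concentrating set can be made short without disturbing previously assigned distances. The set may come from an unrelated topology or from a random expander as in [AR], so direct powers are not needed.

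### Standard facts

A function $f$ on a metric space is *Katětov* if $|f(x)-f(y)|\le d(x,y)\le f(x)+f(y)$. We use the following; see [Me, Hu].

**(U1)** A nonempty complete separable metric space of diameter $\le D$ is isometric to $\mathbb U_D$ if every Katětov function $f\le D$ on a finite subset can be approximated arbitrarily well by functions $d(x,\cdot)$.

**(U2)** If $Z\subseteq\mathbb U_D$ is compact, every compact metric space $Y\supseteq Z$ of diameter $\le D$ embeds isometrically in $\mathbb U_D$ over $Z$. Isometries between compact subsets of $\mathbb U_D$ extend to global isometries.

## 2. Length functions

A *length function* on a group is a map $\ell$ to $[0,\infty)$ with $\ell(e)=0$, $\ell(x^{-1})=\ell(x)$ and $\ell(xy)\le\ell(x)+\ell(y)$. It defines the left-invariant pseudometric $d(x,y)=\ell(x^{-1}y)$.

A *request* is a finite list of triples $(a_i,b_i,c_i)$, with $a_i,b_i$ in the group and $c_i>0$. It is *rational* if all $c_i\in\mathbb Q\cap(0,D)$. It is *consistent* if for all $i,j$,
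$$|d(a_i,a_j)-d(b_i,b_j)|\le c_i+c_j,\qquad |c_i-c_j|\le d(a_i,a_j)+d(b_i,b_j).$$
It is *$\eta$-fulfilled* if some $\tau$ in the group satisfies $|d(\tau a_i,b_i)-c_i|<\eta$ for all $i$.

**Lemma 1.** *Let $\ell\le D$ be a length function on $\Gamma$, positive off $e$, and let $\Gamma_0$ be a countable dense subset of $(\Gamma,d)$. Suppose every consistent rational request with entries in $\Gamma_0$ is $\eta$-fulfilled for all $\eta>0$. Then the completion $X$ of $(\Gamma,d)$ is isometric to $\mathbb U_D$, and left translation embeds $\Gamma$ densely in $\mathrm{Iso}(X)$.*

*Proof.* Let $f\le D$ be Katětov on distinct points $y_1,\dots,y_k\in X$. Replace $f$ by $(1-\theta)f+\theta c$ with $\theta>0$ small. Here $c=3/4$ if $D=1$, and $c>\operatorname{diam}\{y_i\}$ if $D=\infty$. The values now lie in $(0,D)$, and the Katětov inequalities for $i\neq j$ are strict. They therefore persist when $y_i$ and $f(y_i)$ are replaced by nearby $b_i\in\Gamma_0$ and rationals $c_i$. The request $(e,b_i,c_i)$ is consistent, so $X\cong\mathbb U_D$ by (U1).

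Let $h\in\mathrm{Iso}(X)$ and $a_1,\dots,a_k\in\Gamma_0$, and let $\varepsilon\in(0,1)$ be rational. Choose $b_i\in\Gamma_0$ with $d(b_i,ha_i)<\varepsilon$. The request $(a_i,b_i,\varepsilon)$ is consistent. Hence some $\tau\in\Gamma$ has $d(\tau a_i,ha_i)<3\varepsilon$ for all $i$. ∎

Let $K$ be a group with a length function $\ell$. Attach a consistent request to each of some free generators $t$ of a free group $F$. In $K*F$, call the elements $(b_i^{-1}ta_i)^{\pm1}$ *bridges*, of *cost* $c_i$. An element $g\in K$ has cost $\ell(g)$.

**Lemma 2.** *Let $y$ be a bridge or an element of $K$. If $y$ is written in $K*F$ as a product of bridges and elements of $K$, the total cost of the factors is at least the cost of $y$.*

*Proof.* Merging adjacent factors from $K$ does not increase the cost. So consider a product $g_0s_1g_1\cdots s_rg_r$ with bridges $s_i$. A cancellation of free generators can occur only in a segment
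$$(b_i^{-1}ta_i)(a_i^{-1}a_j)(b_j^{-1}ta_j)^{-1}=b_i^{-1}b_j$$
or
$$(b_i^{-1}ta_i)^{-1}(b_i^{-1}b_j)(b_j^{-1}ta_j)=a_i^{-1}a_j .$$
By the first consistency inequality, replacing the left side by the right side does not increase the cost. Repeat until the word is reduced.

If $y\in K$, then now $r=0$ and we are done. If $y=b_i^{-1}ta_i$, uniqueness of normal forms shows that the product is $(b_i^{-1}b_j)(b_j^{-1}ta_j)(a_j^{-1}a_i)$ for some $j$. Its cost is at least $c_i$ by the second consistency inequality. Inverse bridges follow by inversion. ∎

## 3. Theorem A: (c) implies (a)

Let $\mathcal L$ be the set of length functions $\ell\le D$ on $\Gamma$ that are continuous on every $K_n$. Give it the topology of uniform convergence on each $K_n$. It is a closed convex subset of $\prod_n C(K_n)$, hence a Baire space.

**Smoothing.** Let $\lambda$ be a bounded lower semicontinuous length function on $K_n$. Choose a compatible bi-invariant metric $\rho$ on $K_n$, and put
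$$\lambda_j(x)=\inf_y\big(\lambda(y)+j\rho(y,x)\big).$$
These functions are continuous. They are length functions because $\rho$ is bi-invariant. By lower semicontinuity they increase pointwise to $\lambda$.

**Extension.** If $\lambda\le D$ is a continuous length function on $K_n$, there are elements of $\mathcal L$ that are $\le\lambda$ on $K_n$ and uniformly as close to $\lambda$ there as desired. Indeed, extend $\lambda$ to $K_{n+1}$ by the constant $\max\lambda$. The result is a lower semicontinuous length function. By Dini's theorem its smoothings converge to $\lambda$ uniformly on $K_n$. Repeat up the tower with summable errors and take the limit.

**Lemma 3.** *Let $\ell\in\mathcal L$, $K=K_m$ and $n\ge m$. Let $0<\kappa\le M\le D$ be finite, with $\ell\le M$ on $K$. Let $T\subseteq K_n\times[\kappa,M]$ be compact and invariant under $(s,c)\mapsto(s^{-1},c)$. Put*
$$R=\{(g,\ell(g)):g\in K\}\cup T.$$
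*Let $R_0\subseteq R$ be compact and $\eta>0$. Suppose that*
$$(x,c)\in R_0,\quad (x_i,c_i)\in R,\quad x=x_1\cdots x_r\quad\Longrightarrow\quad \textstyle\sum c_i>c-\eta .$$
*Then some $\ell'\in\mathcal L$ satisfies $\ell'(x)\le c$ for $(x,c)\in R$, and $\ell'(x)>c-\eta$ for $(x,c)\in R_0$.*

*Proof.* For $x\in K_n$, let $\lambda(x)$ be the smaller of $M$ and the infimum of $\sum c_i$ over all such factorizations of $x$. This is a length function, and $\lambda(x)\le c$ on $R$.

Only factorizations with at most $M/\kappa$ factors from $T$ matter, and adjacent factors from $K$ can be merged. The remaining factorizations form a compact family. Hence $\lambda$ is lower semicontinuous, and the infimum is attained when it is less than $M$. It follows that $\lambda(x)>c-\eta$ on $R_0$.

By compactness of $R_0$, this strict inequality persists for a smoothing $\lambda_j$ with $j$ large. It then persists for a sufficiently close extension of $\lambda_j$. ∎

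Fix a countable set $\Gamma_0\subseteq\Gamma$ meeting each $K_n$ densely. We exhibit three countable families of dense open subsets of $\mathcal L$. In each case openness is immediate.

**(i) Positivity.** Let $C\subseteq K_m\setminus\{e\}$ be compact. The set $\{\ell:\ell>0\text{ on }C\}$ is nonempty, by extension of a compatible length function on $K_m$. Taking convex combinations shows that it is dense. Countably many such $C$ cover $\Gamma\setminus\{e\}$.

**(ii) Requests.** Fix a rational request with entries in $\Gamma_0$ and a rational $\eta_0>0$. We claim that the set of $\ell$ for which the request is inconsistent or $\eta_0$-fulfilled is dense.

Suppose the request is consistent for $\ell$. Take any $K=K_m$ containing its entries and any $0<\eta\le\eta_0$. Put $\kappa=\min c_i$ and $M=\max(\max c_i,\max_K\ell)$. Consider all words
$$g_0s_1g_1\cdots s_rg_r\,y^{-1}$$
in which $r\le M/\kappa$, the $g_i$ lie in $K$, the $s_i$ are bridges, $y$ is a bridge or lies in $K$, and the factors before $y^{-1}$ have total cost at most $\mathrm{cost}(y)-\eta$.

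These words form a compact set, and they are nontrivial by Lemma 2. By (F), there is $\tau\in\Gamma$ at which none vanishes. So Lemma 3 applies with
$$T=\{(s(\tau),\mathrm{cost}(s)):s\text{ a bridge}\},\qquad R_0=R.$$
The resulting $\ell'$ is within $\eta$ of $\ell$ on $K$, and $|\ell'(b_i^{-1}\tau a_i)-c_i|<\eta$ for all $i$. This proves the claim.

**(iii) Concentration.** Let $O_m$ be the set of $\ell$ for which there are $n\ge m$ and a compact $S\subseteq K_n$, normalized by $K_m$, with
$$\alpha_{K_n}(S)\le1/m\quad\text{and}\quad\ell<2/m\text{ on }S.$$
To see that $O_m$ is dense, take $\ell\in\mathcal L$, $\eta>0$ and $K=K_{m'}$ with $m'\ge m$. Put $M=\max(1,\max_K\ell)$ and choose $L\ge mM$. Apply (E) to $K$, $L$, $\delta=1/m$ and $U=\{g\in K:\ell(g)<\eta\}$, obtaining $S$.

We check the hypothesis of Lemma 3 for $T=S\times\{1/m\}$, with $R_0$ the graph of $\ell|_K$. Suppose
$$g=g_0s_1g_1\cdots s_rg_r,\qquad g,g_i\in K,\ s_i\in S.$$
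If $r>L$, the cost exceeds $M\ge\ell(g)$. If $r\le L$, move the $g_i$ to the right to get $g=ug_0\cdots g_r$ with $u\in S^L\cap K\subseteq U$. Then $\sum\ell(g_i)>\ell(g)-\eta$. Lemma 3 now gives $\ell'\in O_m$ within $\eta$ of $\ell$ on $K$.

**Conclusion.** Choose $\ell$ in all these sets. By (i), (ii) and Lemma 1, left translation embeds $\Gamma$ densely in $\mathrm{Iso}(\mathbb U_D)$. For $x\in\Gamma$, the orbit map $g\mapsto gx$ is continuous on each $K_n$. Since such $x$ are dense, the embedding is continuous on each $K_n$. So far only (F) has been used.

Let $S_m\subseteq K_{n(m)}$ witness $\ell\in O_m$. For $s\in S_m$ and $x\in K_m$ we have $d(x,sx)=\ell(x^{-1}sx)<2/m$. So every open $V\ni e$ contains $S_m$ for large $m$, and then $\alpha_{K_{n(m)}}(V)\le1/m$. Since $n(m)\to\infty$, this gives a Lévy subsequence. ∎

## 4. Theorem A: the other implications

**(b) implies (c).** Given $m,L,U$, choose a closed symmetric identity neighbourhood $V$ in $\Gamma$ with $V^L\cap K_m\subseteq U$. Since $K_m$ is compact, $W=\bigcap_{g\in K_m}gVg^{-1}$ is an identity neighbourhood. Take $S=W\cap K_n$, with $n$ far along the Lévy subsequence.

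**(a) implies (b).** Pull the topology back along $\pi$. It remains to prove (F). For a compact set $C$ of nontrivial words over $K_m$, the set of $\tau\in\mathrm{Iso}(\mathbb U_D)$ at which no word of $C$ vanishes is open. It is nonempty by the next lemma, so it meets the dense subgroup $\pi(\Gamma)$. This argument does not use the Lévy requirement.

**Lemma 4.** *Let $K\le\mathrm{Iso}(\mathbb U_D)$ be compact and $L\in\mathbb N$. There is an isometry $\tau$ with $w(\tau)\ne e$ for every nontrivial word $w$ over $K$ with at most $L$ letters.*

*Proof.* **Step 1: points with trivial stabilizer in $K$ are dense.** For compact $C\subseteq K\setminus\{e\}$, the set of points fixed by no element of $C$ is open. By Baire's theorem it suffices to show that this set is dense.

Given $u_1$, choose $u_2,\dots,u_k$ so that no element of $C$ fixes all the $u_i$. Choose positive $\theta_i$ with sum $1$, with $\theta_i>\sum_{j>i}\theta_j$, and with $\theta_1$ near $1$. By (U2), some point $z$ realizes the Katětov function $f=\sum\theta_id(u_i,\cdot)$ on $\bigcup Ku_i$. This $z$ is near $u_1$.

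An element of $K$ fixing $z$ preserves $f$, so it fixes the unique minimum point $u_1$ of $f$. It then preserves $f-\theta_1d(u_1,\cdot)$, so it fixes $u_2$, and so on. Hence it is not in $C$.

**Step 2: general position.** Let $Z\subseteq\mathbb U_D$ be nonempty, compact and $K$-invariant. Let $Y\supseteq Z$ be a compact metric space of diameter $\le D$. We embed $Y$ over $Z$ so that
$$g(Y\setminus Z)\cap(Y\setminus Z)=\varnothing\qquad(g\in K\setminus\{e\}).\tag{1}$$

Choose $u\notin Z$ with trivial stabilizer. Put $\rho=1/2$ if $D=1$, and $\rho=\operatorname{diam}(Z\cup Ku)+\operatorname{diam}Y$ otherwise. For small $\gamma>0$, the function equal to $\rho$ on $Z$ and to $\rho+\gamma d(u,\cdot)$ on $Ku$ is Katětov and at most $D$. Let $z$ realize it. Then $z$ has trivial stabilizer, and all distances between $Kz$ and $Z$ equal $\rho$.

On $Y\sqcup Kz$ define the cross distances by
$$d(y,v)=\rho+\gamma'\operatorname{dist}(y,Z)\,d(v,z).$$
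For small $\gamma'>0$ these are at most $D$ and $1$-Lipschitz in each variable. They are at least half the diameter of each part. So they define a metric, which extends that of $Z\cup Kz$.

Embed this space over $Z\cup Kz$ using (U2). For every $y\in Y\setminus Z$, the unique point of $Kz$ nearest to $y$ is $z$. An element violating (1) would therefore fix $z$, so (1) holds.

**Step 3: back and forth.** Start with an orbit $Z_0=Ko$ and the empty map $\tau_0$. Suppose $Z_n$ is compact and $K$-invariant, and $\tau_n$ is an isometry between compact subsets of $Z_n$.

If $n$ is even, amalgamate $Z_n$ with a second copy of itself along $\tau_n$, truncating distances at $D$. (For $n=0$, put the copy at a suitable constant distance.) This gives a compact space $Y_n\supseteq Z_n$ and an isometric embedding $\tau_{n+1}:Z_n\to Y_n$ extending $\tau_n$, with
$$Y_n\setminus Z_n=\tau_{n+1}(Z_n\setminus\operatorname{dom}\tau_n).$$
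If $n$ is odd, do the same with $\tau_n^{-1}$. In either case embed $Y_n$ by Step 2 and put $Z_{n+1}=KY_n$.

Let $\tau_\infty=\bigcup\tau_n$. The *level* of $x$ is the least $n$ with $x\in Z_n$; it is preserved by $K$. Call the points of the sets $Y_n\setminus Z_n$ *new*. The two points of a pair $(x,\tau_\infty x)$ have different levels, and the higher one is new. Each new point is the higher point of exactly one pair.

Follow $o$ under a reduced word with at least one letter. We claim that every letter raises the level. The first does, since it starts at level $0$. After a rise we are at a new point $y$. If the next constant $g$ is nontrivial, then $gy$ is not new by (1), so the next letter raises the level. If $g=e$, the next letter has the same sign as the previous one. It therefore uses a different pair and again raises the level.

Thus the word moves $o$. Words with at most $L$ letters use only $\tau_{2L}$ in this computation, so any global isometry extending $\tau_{2L}$ works. ∎

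This completes the proof of Theorem A.

## 5. Examples and proof of the Corollary

For towers of finite groups, (F) is equivalent to MIF. Indeed, MIF can be tested on one-variable words [HO, §5], so (F) implies it. Conversely, given nontrivial words $w_1,\dots,w_k$, put $v_1=w_1$ and $v_i=[v_{i-1},x_iw_ix_i^{-1}]$ with new variables $x_i$. Then $v_k$ is nontrivial, and a substitution with $v_k\ne e$ makes every $w_i\ne e$.

The next lemma is known (see [To]); we include a proof.

**Lemma 5.** *If $k$ is an algebraically closed field and $N\ge2$, then $\mathrm{PGL}_N(k)$ is MIF.*

*Proof.* Write a nonconstant element of $\mathrm{PGL}_N(k)*F_r$ as $g_0t_{j_1}^{n_1}g_1\cdots t_{j_s}^{n_s}g_s$, with $n_i\ne0$ and with $g_i\ne e$ whenever $j_i=j_{i+1}$. Lift the $g_i$ to matrices.

Choose $u_j\in\mathrm{GL}_N(k)$ so that all four corner entries of each $u_{j_i}^{-1}g_iu_{j_{i+1}}$ are nonzero. This is possible because each requirement is a nonempty Zariski open condition. When $j_i=j_{i+1}$, nonemptiness holds because $g_i$ has an eigenvector and also a vector $v$ independent of $g_iv$.

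Substitute $t_j=u_j\operatorname{diag}(z,1,\dots,1,z^{-1})u_j^{-1}$. The result is a Laurent polynomial in $z$ whose coefficient in degree $\sum|n_i|$ has rank one. So its value is nonscalar for some $z\ne0$. ∎

We use three classical concentration results [GM, MS]:

- the groups $\mathrm{Sym}(N)$ form a Lévy family in the normalized Hamming metric (Maurey);
- so do the powers $H^N$, uniformly over finite $H$;
- the groups $\mathrm{SU}(N)$ form a Lévy family in the operator norm.

**Symmetric groups.** The normalized Hamming metric is bi-invariant and is preserved by the diagonal embeddings. It supplies the topology in (b).

To check MIF, let $w=g_rt^{\sigma_r}\cdots g_1t^{\sigma_1}g_0$ be a reduced word over $\mathrm{Sym}(\Omega)$, with $r\ge1$. Work in $\Omega\times\{0,\dots,2^j-1\}$ with $2^j>r$. Choose $x_i\in\Omega\times\{i\}$, moved by $g_i$ whenever $g_i\ne e$. Since $w$ is reduced, the conditions $\tau^{\sigma_i}(g_{i-1}x_{i-1})=x_i$ define a partial injection. Any permutation $\tau$ extending it satisfies $w(\tau)x_0=g_rx_r\ne x_0$.

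**Projective unitary groups.** The quotient of the operator norm metric supplies the topology in (b).

Let $C$ be a compact set of nontrivial words over $\mathrm{PU}(N)$. By Lemma 5 and the Zariski density of $\mathrm U(N)$ in $\mathrm{GL}_N(\mathbb C)$, each $w\in C$ takes a nonscalar value at some unitary. By compactness, finitely many unitaries $\tau_1,\dots,\tau_{2^j}$ suffice for all of $C$. Then $\operatorname{diag}(\tau_1,\dots,\tau_{2^j})$ verifies (F).

**$p$-groups.** Start with $K_1=\mathbb Z/p$. The free product $K_n*\langle t\rangle$ is residually a finite $p$-group [Gr]. Choose a finite $p$-quotient $H_n$ in which all nontrivial words with at most $n$ letters survive. Embed $K_n$ diagonally in $K_{n+1}=H_n^{\,n}$.

Condition (F) is clear. For (E), let $S$ be the Hamming ball of normalized radius $1/(2L)$ in $K_{n+1}$, with $n$ large. Nontrivial elements of $K_m$ have full support, so $S^L\cap K_m=\{e\}$. This proves the Corollary. ∎

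**Remarks.**

1. In a countable omnigenous group one can choose an exhausting tower in which $K_{n+1}$ maps onto such a power $H_n^{\,n}$, with $H_n$ no longer required to be a $p$-group. Pulling back $S$ verifies (c). This recovers the result of [DGY] for $\mathrm{Iso}(\mathbb U)$.

2. Conditions (F) and (E) are independent. The diagonal tower $(\mathbb Z/2)^{2^n}$ satisfies (E) but not (F). For the converse, take $K_1$ nonabelian and $K_{n+1}=H_n\wr\mathbb Z/2$, with $K_n\le H_n\times1$ and $H_n$ as in Remark 1. Then (F) holds. For noncommuting $g,h\in K_1$, the set $\{x:[xgx^{-1},h]\ne e\}$ is an identity neighbourhood in every Hausdorff group topology. It meets $K_{n+1}$ inside a subgroup of index two, so (b) fails.

3. I do not know whether every countable locally finite MIF group is the union of some tower satisfying (E).

## 6. Proof of Theorem B

### Random generators

Let $n$ be large, and put
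$$Q=p^{(n-1)!},\qquad q=Q^n,\qquad k=Q^3,\qquad L=\lfloor n/10\rfloor .$$
We claim that there are $x_0,\dots,x_k\in G_n$ with the following two properties.

**(R1)** No nontrivial element of $G_{n-1}*F(t_0,\dots,t_k)$ with at most $L$ letters $t_i^{\pm1}$ vanishes at $(x_0,\dots,x_k)$.

**(R2)** The set $S_n=\{x_1^{\pm1},\dots,x_k^{\pm1}\}$ satisfies $\alpha_{G_n}(S_n^j)\le Q^{-2j}$ for all $j\ge1$.

Choose the $x_i$ independently and uniformly.

Lift a word as in (R1) to $2\times2$ matrices, replacing inverses of variables by adjugates. Its entries are polynomials of degree at most $L$ in at most $L$ matrix variables. By Lemma 5, an off-diagonal entry or the difference of the diagonal entries is a nonzero polynomial. By the Schwartz–Zippel lemma, it vanishes on at most a fraction $L/q$ of all matrix tuples over $\mathbb F_q$. At least a fraction $1-2L/q\ge1/2$ of the tuples consist of invertible matrices. So the word vanishes with probability at most $2L/q$.

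The number of words with at most $L$ letters is at most
$$\big(2(k+1)|G_{n-1}|\big)^{L+1}\le Q^{7(L+1)}.\tag{2}$$
Hence (R1) fails with probability at most $2LQ^{7(L+1)-n}$, which tends to $0$.

For (R2) we use the matrix Hoeffding inequality [Tr, Theorem 1.3]. It says that the average of $k$ independent, mean-zero, self-adjoint contractions in dimension $N$ has norm at least $u$ with probability at most $2Ne^{-ku^2/8}$.

Let $\lambda$ be the left regular representation of $G_n$, and put
$$P=\frac1{2k}\sum_{i=1}^k\big(\lambda(x_i)+\lambda(x_i^{-1})\big).$$
On mean-zero functions, $\|P\|\le1/Q$ except with probability at most $2Q^{3n}e^{-Q/8}$, which tends to $0$. Assume this norm bound. If $\mu(A)\ge1/2$ and $B=G_n\setminus S_n^jA$, then
$$0=\langle P^j1_A,1_B\rangle\ge\tfrac12\mu(B)-\tfrac12Q^{-j}\mu(B)^{1/2}.$$
So $\mu(B)\le Q^{-2j}$, which is (R2). The claim follows.

### The embedding

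List all rational requests in the countable group $\bigcup G_n$, each infinitely often. Put $\kappa_n=20M_n/n$, so that $\kappa_n\to0$. Start at a large $n_0$, with $\ell_{n_0}=M_{n_0}$ on $G_{n_0}\setminus\{e\}$.

Suppose $\ell_{n-1}\le M_{n-1}$ is defined on $G_{n-1}$. Attach to each of $t_1,\dots,t_k$ the consistent request $(g,g,\kappa_n)_{g\in G_{n-1}}$. Attach the $n$th listed request to $t_0$ if its entries lie in $G_{n-1}$, it is consistent, and all its $c_i$ lie in $[\kappa_n,M_n]$. Otherwise do not use $t_0$.

Evaluate the bridges at $t_i=x_i$. Let $\ell_n(x)$ be the smaller of $M_n$ and the least cost of a product of bridges and elements of $G_{n-1}$ equal to $x$. This is a length function on $G_n$, positive off $e$.

On $G_{n-1}$ and on each bridge, $\ell_n$ equals the assigned cost. Indeed, a cheaper factorization would contain fewer than $n/20$ bridges. Since $n/20+1\le L$, it would hold in the free product by (R1), contradicting Lemma 2. Moreover $\max\ell_n=M_n$, because by (2) fewer than $|G_n|$ elements have $\ell_n<M_n$.

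Let $\ell=\bigcup\ell_n$. Since $\kappa_n\to0$ and $M_n\to D$, every consistent rational request is eventually fulfilled exactly. Lemma 1 gives the dense embedding, and we take $o=e$.

Fix $Y$ and $\varepsilon$. For large $n$, every point of $Y$ is within $\varepsilon/5$ of $G_{n-1}$. Each element of $S_n$ moves each point of $G_{n-1}$ by $\kappa_n$. Hence $S_n^j\subseteq V[Y,\varepsilon]$ for $j=\lfloor\varepsilon/(2\kappa_n)\rfloor$. For large $n$ we have $2j\ge\varepsilon/(2\kappa_n)=\varepsilon n/(40M_n)$. Since $|G_n|\le Q^{3n}$, property (R2) gives
$$\alpha_{G_n}(V[Y,\varepsilon])\le Q^{-\varepsilon n/(40M_n)}\le|G_n|^{-\varepsilon/(120M_n)}.$$

### The lower bound

Put $V=G\cap V[\{o\},\varepsilon]$ and $J=\lfloor M/(2\varepsilon)\rfloor\ge M/(4\varepsilon)$. Elements of $V^J$ move $o$ by less than $M/2$. If $d(go,o)=M$, then $gV^J\cap V^J=\varnothing$. Hence $\mu(V^J)\le1/2$.

There is $0\le j<J$ with $|V^{j+1}|\le|G|^{1/J}|V^j|$. Put
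$$u=\Big\lfloor\frac1{2\mu(V^{j+1})}\Big\rfloor\ge\frac1{4\mu(V^{j+1})}.$$
Let $B$ be the union of $u$ independent uniform right translates of $V^j$. Always $\mu(VB)\le1/2$, while
$$\mathbb E\,\mu(B)=1-(1-\mu(V^j))^u\ge\tfrac12u\,\mu(V^j)\ge\tfrac18|G|^{-1/J}.$$
Fix a $B$ with at least this measure. The set $A=G\setminus VB$ has measure at least $1/2$. Since $V$ is symmetric, $VA$ misses $B$. Thus $\alpha_G(V)\ge\frac18|G|^{-4\varepsilon/M}$. ∎

## 7. Proof of Theorem C

The Gurarij space is the unique [Lu] separable Banach space $\mathbb G$ with the following property. For finite-dimensional normed spaces $E_0\subseteq E_1$ and $\eta>0$, every linear isometric embedding $E_0\to\mathbb G$ extends to a linear map $E_1\to\mathbb G$ that changes norms by a factor in $[1-\eta,1+\eta]$.

Let $\mathcal N$ be the set of seminorms $N$ on $\mathbb R[\Gamma]$ that are invariant under left translation and satisfy $N(\delta_e)\le1$. It is compact and metrizable under pointwise convergence.

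Given $N\in\mathcal N$ and $G=K_m$, let
$$\Lambda=\{\varphi\in\mathbb R^G:|\langle\varphi,v\rangle|\le N(v)\text{ for all }v\in\mathbb R[G]\}.$$
This is a compact, convex, symmetric, $G$-invariant subset of $[-1,1]^G$. Call a function $f$ on a group containing $G$ *admissible* if $g\mapsto f(xg)$ lies in $\Lambda$ for every $x$.

Suppose each $\varphi\in\Lambda$ is given an admissible extension $\tilde\varphi$ to $\Gamma$. Then
$$N'(v)=\sup_{\varphi\in\Lambda,\ x\in\Gamma}|\langle\tilde\varphi,xv\rangle|\tag{3}$$
lies in $\mathcal N$, and it equals $N$ on $\mathbb R[G]$ by Hahn–Banach. Taking $m$ large makes $N'$ as close to $N$ as desired. We use this to find four countable families of dense open sets.

**(i) Faithfulness.** For $g\ne e$, the condition $N(\delta_g-\delta_e)>0$ is open. It is dense, by taking convex combinations with the $\ell_1$-norm.

**(ii) Universality.** For $k\in\mathbb N$ and rational $\eta>0$, consider the open condition that some vectors span a copy of $\ell_\infty^k$ with distortion less than $1+\eta$.

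For density, we may assume $N(\delta_e)>0$ by (i). Extend each $\varphi$ by zero. By (F), $\Gamma$ is infinite, so we can choose $x_1,\dots,x_k$ in distinct left cosets of $G$. In the seminorm (3), the vectors $\delta_{x_i}$ span an isometric copy of $\ell_\infty^k$.

**(iii) Homogeneity.** Fix finite tuples $a_i,b_i\in\mathbb Q[\Gamma]$ and a rational $\varepsilon>0$. Consider the closed condition
$$\Big|N\Big(\sum s_ia_i\Big)-N\Big(\sum s_ib_i\Big)\Big|\le\varepsilon\sum|s_i|\quad\text{for all real }s_i.\tag{4}$$
The set of $N$ for which either (4) fails, or some $\tau\in\Gamma$ has $N(\tau a_i-b_i)<2\varepsilon$ for all $i$, is open. We show that it is dense.

Assume (4), with $a_i,b_i\in\mathbb R[G]$. The convex sets
$$\{(\langle\varphi,a_i\rangle)_i:\varphi\in\Lambda\}\quad\text{and}\quad\{(\langle\varphi,b_i\rangle)_i:\varphi\in\Lambda\}$$
have the two support functions appearing in (4). So their Hausdorff distance in the sup norm is at most $\varepsilon$.

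Consider the Bass–Serre tree of $G*\langle t\rangle$. Its vertices are the cosets $wG$, and each group element $w$ gives an edge joining $wG$ to $wtG$. Extend $\varphi\in\Lambda$ outward from $G$, one coset at a time. Each new coset is attached by exactly one edge. The Hausdorff distance bound therefore gives an admissible extension $\Phi$ with
$$|\langle\Phi,w(ta_i-b_i)\rangle|\le\varepsilon\quad\text{for all }w,i.$$

Let $|w|$ be the tree distance from $G$ to $wG$. Choose an integer $L>\max_iN(a_i)/\varepsilon$, and put $\Phi'(w)=(1-|w|/L)_+\Phi(w)$. This is an admissible extension of $\varphi$, and
$$|\langle\Phi',w(ta_i-b_i)\rangle|\le\varepsilon+N(a_i)/L.$$

By (F), some substitution $t=\tau$ is injective on the finite set $\{|w|\le L\}$. Transport $\Phi'$ along this injection and extend it by zero, obtaining an admissible $\tilde\varphi$. If $xG$ or $x\tau G$ meets the support of $\tilde\varphi$, then $x=w(\tau)$ with $|w|,|wt|\le L$. So the last estimate gives $N'(\tau a_i-b_i)\le\varepsilon+N(a_i)/L<2\varepsilon$.

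**(iv) Concentration.** For $L\in\mathbb N$, consider the open set of $N$ for which there are $n\ge L$ and $S\subseteq K_n$, normalized by $K_L$, with
$$\alpha_{K_n}(S)\le1/L,\qquad N(\delta_s-\delta_e)<2/L\quad(s\in S).$$

For density, take $G\supseteq K_L$. Use (E) to choose a symmetric $S\ni e$, normalized by $G$, with $S^{2L}\cap G=\{e\}$ and $\alpha_{K_n}(S)\le1/L$. Each $x\in S^LG$ is uniquely of the form $ug$ with $u\in S^L$ and $g\in G$. Put $|x|=\min\{r:x\in S^rG\}$ and
$$\tilde\varphi(x)=(1-|x|/L)\,\varphi(g).$$
Set $\tilde\varphi=0$ off $S^LG$. This is an admissible extension of $\varphi$.

Let $s\in S$. If $|x|<L$ or $|xs|<L$, then $x$ and $xs$ have the same $G$-component, and $|x|$ and $|xs|$ differ by at most one. Otherwise $\tilde\varphi$ vanishes at both points. Hence $N'(\delta_s-\delta_e)\le1/L$.

**Conclusion.** Take $N$ in all these sets, and let $X$ be the separated completion of $(\mathbb R[\Gamma],N)$. By (i), $\Gamma$ acts faithfully on $X$ by linear isometries.

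Suppose tuples $a_i,b_i\in X$ satisfy (4) with $\varepsilon$ rational. Approximate them within $\varepsilon/2$ by rational vectors, and apply (iii) with $2\varepsilon$. This gives $\tau\in\Gamma$ with
$$\|\tau a_i-b_i\|<5\varepsilon\quad\text{for all }i.\tag{5}$$
Taking $b_i=Ta_i$ for a linear isometry $T$ shows that $\Gamma$ is dense in the linear isometry group of $X$.

Let $E_0\subseteq E_1$ be finite-dimensional, and let $j:E_0\to X$ be a linear isometric embedding. Fix a basis of unit vectors $e_1,\dots,e_k$ of $E_0$ and extend it to a basis of $E_1$. Every finite-dimensional normed space embeds almost isometrically in some $\ell_\infty^r$. So (ii) gives a linear map $f:E_1\to X$ changing norms by a factor in $[1-\varepsilon,1+\varepsilon]$.

By (5), some $\tau$ has $\|\tau fe_i-je_i\|<5\varepsilon$ for $i\le k$. Redefine $\tau f$ on these basis vectors to agree with $j$. This changes it by $O(\varepsilon)$ in operator norm, with a constant depending only on the basis. Hence $X\cong\mathbb G$.

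Finally, the set $S$ in (iv) moves each $\delta_g$ with $g\in K_L$ by $N(\delta_{g^{-1}sg}-\delta_e)<2/L$. The vectors $\delta_g$ span a dense subspace, so every strong identity neighbourhood contains these sets $S$ for large $L$. As in §3, a subsequence of the tower is Lévy. Towers satisfying (F) and (E) exist by §5. ∎

## References

[AR] N. Alon, Y. Roichman, *Random Cayley graphs and expanders*, Random Structures Algorithms 5 (1994).

[BLLM] D. Bartošová, J. López-Abad, M. Lupini, B. Mbombo, *The Ramsey property for Banach spaces and Choquet simplices*, arXiv:1708.01317.

[CV] P. Cameron, A. Vershik, *Some isometry groups of the Urysohn space*, Ann. Pure Appl. Logic 143 (2006).

[DGY] W. Dai, S. Gao, V. H. Yañez, *Isometry groups and countable groups with the Lévy property*, arXiv:2510.18919.

[Do] M. Doucha, *Generic norms and metrics on countable abelian groups*, Monatsh. Math. 189 (2019).

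[EGLM] M. Etedadialiabadi, S. Gao, F. Le Maître, J. Melleray, *Dense locally finite subgroups of automorphism groups of ultraextensive spaces*, arXiv:2004.14138.

[GM] M. Gromov, V. Milman, *A topological application of the isoperimetric inequality*, Amer. J. Math. 105 (1983).

[Gr] K. Gruenberg, *Residual properties of infinite soluble groups*, Proc. London Math. Soc. (3) 7 (1957).

[HO] M. Hull, D. Osin, *Transitivity degrees of countable groups and acylindrical hyperbolicity*, Israel J. Math. 216 (2016).

[Hu] G. Huhunaišvili, *On a property of Uryson's universal metric space*, Dokl. Akad. Nauk SSSR 101 (1955).

[JOO] A. Jarnevic, D. Osin, K. Oyakawa, *Generic length functions on countable groups*, preprint, 2022.

[Lu] W. Lusky, *The Gurarij spaces are unique*, Arch. Math. 27 (1976).

[Me] J. Melleray, *Some geometric and dynamical properties of the Urysohn space*, Topology Appl. 155 (2008).

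[MS] V. Milman, G. Schechtman, *Asymptotic Theory of Finite Dimensional Normed Spaces*, Lecture Notes in Math. 1200, 1986.

[MT1] J. Melleray, T. Tsankov, *Generic representations of abelian groups and extreme amenability*, Israel J. Math. 198 (2013).

[MT2] J. Melleray, T. Tsankov, *Extremely amenable groups via continuous logic*, arXiv:1404.4590.

[P] V. Pestov, *The isometry group of the Urysohn space as a Lévy group*, Topology Appl. 154 (2007).

[To] G. Tomanov, *Generalized group identities in linear groups*, Math. USSR-Sb. 51 (1985).

[Tr] J. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. 12 (2012).
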